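\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\ut}{\mathsf{u}}
\newcommand{\cut}{\hat{\mathsf{u}}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\ba}{\mathsf{ba}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\tg}{\mathsf{C}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of Iterated Regret Minimization in Game Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filiot, Le Gall and Raskin showed that the iterated regret of a
two-player quantitative reachability game can be computed in quadratic
time on trees, and in pseudo-exponential time on graphs with strictly
positive weights. We give a short and self-contained proof. It rests on
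one observation: at every rank, the surviving strategies are the winning
strategies for an explicit set of plays.

The same observation simplifies and strengthens their results on the
regret of a single player. For arbitrary nonnegative weights, a variant
of Dijkstra's algorithm computes this regret on the original graph in
polynomial time, where their algorithm is pseudo-polynomial. The strategy
it returns is memoryless.
\end{abstract}

\section{Introduction}

When the components of a system pursue goals of their own, their
interaction is a non-zero sum game on a graph, and one has to say what it
means to play such a game rationally. Halpern and Pass~\cite{HP12}
proposed \emph{iterated regret minimization}. The regret of a strategy is
the largest amount that it can cost beyond a best response. Both players
discard the strategies whose regret is not minimal, evaluate regrets
again among the remaining strategies, and repeat. Filiot, Le Gall and
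Raskin~\cite{FLR10} made this process effective for reachability games on
weighted graphs, where a player may have infinitely many strategies.

Our proof reasons on plays. Suppose for instance that Player~1 may either
pay $4$, or let Player~2 decide whether she pays $1$ or $6$. If she ends
up paying $6$, she may regret the play of cost $4$, which she turned down
herself. She cannot regret the play of cost $1$, which was turned down by
her opponent. The plays of costs $4$, $1$ and $6$ thus carry regrets $3$,
$0$ and $2$, and the regret of a strategy is that of its worst play.
Minimizing regret amounts to avoiding the play of cost $4$. We show that
this picture is valid in every arena and at every rank: a round of the
iteration does nothing but forbid some plays to each player.

\paragraph{Contributions}
Let $S$ be the set of positions, $T$ the set of edges and $M$ the largest
weight. We reprove the five theorems of~\cite{FLR10}, with the same or
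better bounds, and use none of its lemmas.

The main one states that the iterated regret of a positive arena, and
strategies achieving it, can be computed in pseudo-exponential time
(Theorem~\ref{thm:positive} below). It builds on a linear algorithm for
regret and a quadratic algorithm for iterated regret in trees
(Theorem~\ref{thm:tree}). The original proof goes through a graph and a
tree of best alternatives, a sequence of pruned trees and a truncated
unfolding, and has to transport strategies, best responses and regrets
between these arenas. Two changes remove this work. First,
Lemma~\ref{lem:plays} applies directly to the strategies of any rank, so
no arena is enriched or pruned. Second, we truncate the \emph{utilities}
and leave the strategies untouched, so that the reduction to trees is a
comparison of two functions on the same set (Lemma~\ref{lem:cut}). The
only other ingredient is a bound on the cost of surviving strategies
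(Lemma~\ref{lem:bound}).

For the regret of one player in a graph, \cite{FLR10} gives time
$O(M^2\log(M|S|)\,|S|\,|\tg_1|\,(|S|+|T|))$, where $\tg_1$ is her target
set, by storing the accumulated cost and the best alternative in the
positions. We show that neither needs to be stored. We obtain time
$O((|T|+|S|\log|S|)\log(M|S|))$ in general, and save a factor $|\tg_1|$
on target-weighted arenas (Theorem~\ref{thm:graph}). Our strategy is
memoryless, which settles the non-iterated case of a question asked in
the conclusion of~\cite{FLR10}.

\paragraph{Related works}
We know of no proof of the results on iterated regret other than that
of~\cite{FLR10}, and we keep two of its ideas. For unrestricted
strategies, Lemma~\ref{lem:plays} is their evaluation of regret by best
alternatives and a min-max game. Lemma~\ref{lem:bound} is a condensed
form of their boundedness argument, which they also use to reduce graphs
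to trees. Describing the survivors of an elimination process by their
outcomes is familiar from iterated admissibility~\cite{Ber07,BRS14}.

Hunter, P\'erez and Raskin study non-iterated regret for other payoffs.
In~\cite{HPR17} they use one copy of the arena for each value of the best
alternative. For discounted sums~\cite{HPR16} (see also~\cite{CPB19}),
they glue two strategies of the opponent at the point where two plays
separate, express regret through local regrets, and decide the threshold
$0$ by a safety game on the original arena. We use the same gluing, and
condition~\eqref{eq:good} below is the undiscounted form of their local
regret. The algorithm by which we enforce this condition adapts the
extensions of Dijkstra's algorithm due to Knuth~\cite{Knu77} and to
Khachiyan et al.~\cite{Kha08}. Applications in robotics use the two
graph constructions of~\cite{FLR10}, see~\cite{MAL22,ML23}, or avoid them
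for special arenas that model exploration~\cite{ZZFY22}.

\section{Weighted Games and Regret}\label{sec:games}

\paragraph{Weighted Games}
A \emph{weighted arena}
$G=(S=S_1\uplus S_2,s_0,T,\mu_1,\mu_2,\tg_1,\tg_2)$ consists of a finite
directed graph $(S,T)$, an initial position $s_0$ and, for each
Player~$i\in\{1,2\}$, her positions $S_i$, her weights
$\mu_i:T\to\mathbb N$ and her targets $\tg_i\subseteq S$. Her opponent is
Player~$-i$, her largest weight is $M_i$, and $M=\max(M_1,M_2)$. In
running times, arithmetic operations have unit cost and logarithms are
taken to be at least $1$.

A \emph{history} is a finite path from $s_0$. It belongs to the owner of
its last position. A \emph{play} is a maximal path, finite or infinite,
and starts in $s_0$ unless we say otherwise. The \emph{utility}
$\ut_i(\pi)$, which Player~$i$ wants to be small, is the total
$\mu_i$-weight of the play $\pi$ up to its first visit to $\tg_i$, and
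$+\infty$ if there is no such visit.

A \emph{strategy} of Player~$i$ chooses a successor at each of her
histories that has one. It is \emph{memoryless} if the choice depends on
the last position only. We write $\Lambda_i$ for the set of her
strategies, $\Out(\lambda)$ for the set of plays consistent with
$\lambda$, called its \emph{outcomes}, and
$\Out(P)=\bigcup_{\lambda\in P}\Out(\lambda)$. Two strategies
$\lambda\in\Lambda_i$ and $\tau\in\Lambda_{-i}$ have a unique common
outcome $\Out(\lambda,\tau)$, whose utility is written
$\ut_i(\lambda,\tau)$. For a set $W$ of plays, let
\[
  \Win_i(W)=\{\lambda\in\Lambda_i \mid \Out(\lambda)\subseteq W\}.
\]
We use one classical fact on reachability games~\cite{GTW02}: Player~$i$
has a memoryless \emph{attractor strategy}, which reaches $\tg_i$ within
$|S|$ moves from every position from which she can force a visit to
$\tg_i$.

\paragraph{Regret}
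Let $P_1\subseteq\Lambda_1$ and $P_2\subseteq\Lambda_2$ be nonempty.
Relative to $(P_1,P_2)$, the \emph{best response} to $\tau\in P_{-i}$,
the \emph{regret} of $\lambda\in P_i$ and the regret of Player~$i$ are
\[
  \br_i(\tau)=\min_{\lambda'\in P_i}\ut_i(\lambda',\tau),\qquad
  \reg_i(\lambda)=\sup_{\tau\in P_{-i}}
     \bigl(\ut_i(\lambda,\tau)-\br_i(\tau)\bigr),\qquad
  \reg_i=\min_{\lambda\in P_i}\reg_i(\lambda).
\]
As in~\cite{FLR10}, $+\infty-x=+\infty$ even for $x=+\infty$. All values
lie in $\mathbb N\cup\{+\infty\}$, so the minima are attained. We set
$\min\varnothing=+\infty$.

\begin{definition}[Regret of a play]
Two plays are \emph{$i$-rivals} if they are equal or if their longest
common prefix belongs to Player~$i$. For a set $X$ of plays and
$\pi\in X$, let
\[
  \rho_i^X(\pi)=\ut_i(\pi)-
  \min\{\ut_i(\pi')\mid \pi'\in X\text{ is an $i$-rival of }\pi\}.
\]
For $\pi\notin X$, let $\rho_i^X(\pi)=0$.
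\end{definition}

\begin{lemma}\label{lem:plays}
Let $P_1=\Win_1(W_1)$ and $P_2=\Win_2(W_2)$ be nonempty, and let
$X=\Out(P_1)\cap\Out(P_2)$. Relative to $(P_1,P_2)$, every
$\lambda\in P_i$ satisfies
\[
  \reg_i(\lambda)=\sup_{\pi\in\Out(\lambda)}\rho_i^X(\pi).
\]
\end{lemma}

\begin{proof}
We claim that $\pi,\pi'\in X$ are $i$-rivals iff they are outcomes of one
and the same strategy of $P_{-i}$. Two outcomes of a strategy of
Player~$-i$ cannot separate at one of her histories, which gives one
direction. Conversely, let $\pi$ and $\pi'$ separate at a history $h$ of
Player~$i$, after which $\pi'$ moves to $t$. Choose
$\tau,\tau'\in P_{-i}$ with $\pi\in\Out(\tau)$ and $\pi'\in\Out(\tau')$.
Let $\tau''$ follow $\tau'$ at the histories that have $ht$ as a prefix,
and $\tau$ elsewhere. As $ht$ is consistent with both $\tau$ and $\tau'$,
the outcomes of $\tau''$ are those of $\tau'$ that begin with $ht$ and
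those of $\tau$ that do not. They include $\pi$ and $\pi'$, and they all
lie in $W_{-i}$, so $\tau''\in P_{-i}$. This proves the claim.

For $\tau\in P_{-i}$, the value $\br_i(\tau)$ is the minimum of $\ut_i$
on $\Out(\tau)\cap X$. By the claim, for all $\pi\in X$,
\[
  \rho_i^X(\pi)=\max\{\ut_i(\pi)-\br_i(\tau)\mid
     \tau\in P_{-i},\ \pi\in\Out(\tau)\}.
\]
Take the supremum over $\pi\in\Out(\lambda)\cap X$. Each $\tau\in P_{-i}$
occurs on the right for exactly one such $\pi$, namely
$\Out(\lambda,\tau)$, so the result is $\reg_i(\lambda)$. The outcomes of
$\lambda$ outside $X$ contribute $0$.
\end{proof}

\section{Regret Minimization in Weighted Graphs}\label{sec:graphs}

In this section, which is not needed for Section~\ref{sec:irm}, regrets
are relative to $(\Lambda_1,\Lambda_2)$. By symmetry we consider
Player~1, and write $\mu=\mu_1$ and $\tg=\tg_1$. The arena is
\emph{target-weighted} if every edge leading outside $\tg$ has weight
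$0$, and all edges leading to the same target have the same weight.

Let $\best(s)$ be the least weight of a path from $s$ to $\tg$. The
\emph{best alternative} to an edge $(s,t)$ is $\ba(s,t)=+\infty$ if
$s\in S_2$, and otherwise
\[
  \ba(s,t)=\min\{\mu(s,t')+\best(t')\mid (s,t')\in T,\ t'\neq t\}.
\]

\begin{definition}[Good plays]
Let $r\in\mathbb N$. A play $\pi_0\pi_1\dots$ from any position is
\emph{$r$-good} if it visits $\tg$, say first at $\pi_k$, and
\begin{equation}\label{eq:good}
  \mu(\pi_j\dots\pi_k)\le r+\ba(\pi_j,\pi_{j+1})
  \qquad\text{for all } j<k,
\end{equation}
where $\mu(\pi_j\dots\pi_k)$ is the total weight of this path.
\end{definition}

Let $\pi$ start in $s_0$ and first visit $\tg$ at $\pi_k$. The least
utility of a $1$-rival that leaves $\pi$ at $\pi_j$, for $j<k$, is
$\mu(\pi_0\dots\pi_j)+\ba(\pi_j,\pi_{j+1})$. All other rivals have the
same utility as $\pi$. The weight of the common prefix cancels in the
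difference, so Lemma~\ref{lem:plays}, with $W_1=W_2$ the set of all
plays, gives
\begin{equation}\label{eq:threshold}
  \reg_1(\lambda)\le r\quad\text{iff}\quad
  \text{all outcomes of $\lambda$ are $r$-good.}
\end{equation}

Once $r$ is fixed, the past imposes only upper bounds on the weight still
to be paid. From each position, Player~1 should therefore pay as little
as she can with $r$-good plays, whatever the history. The following
algorithm computes this amount.

\paragraph{Algorithm}
We maintain a function $v$, initially $0$ on $\tg$ and $+\infty$
elsewhere, and call $s$ \emph{settled} when $v(s)$ is finite. The current
\emph{price} of an edge is
\[
  p(s,t)=\begin{cases}
    \mu(s,t)+v(t) & \text{if }\mu(s,t)+v(t)\le r+\ba(s,t),\\
    +\infty & \text{otherwise.}
  \end{cases}
\]
Let $\key(s)$ be the least price of an edge leaving $s$ if $s\in S_1$,
and the greatest if $s\in S_2$. If $s$ has no successor, let
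$\key(s)=+\infty$. While some unsettled position has a finite key, choose
such a position $s$ with least key. If $s\in S_1$, record in $\sigma(s)$
a successor that realizes the key. Then set $v(s):=\key(s)$. At the end,
complete $\sigma$ arbitrarily into a memoryless strategy.

\begin{lemma}\label{lem:dijkstra}
If $s_0$ is settled at the end, then $\reg_1(\sigma)\le r$. Conversely,
if $\reg_1\le r$, then $s_0$ is settled at the end.
\end{lemma}

\begin{proof}
We show, by induction on the order of settling, that every play from a
settled position $s$ that is consistent with $\sigma$ is $r$-good and has
utility at most $v(s)$. This is clear for $s\in\tg$. Otherwise, its first
edge $(s,t)$ had price at most $v(s)$ just before $s$ was settled. So $t$
was settled earlier, and $\mu(s,t)+v(t)$ is at most $v(s)$ and at most
$r+\ba(s,t)$. The induction hypothesis for $t$ concludes the step, and
\eqref{eq:threshold} gives the first assertion.

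When a position $t$ is settled, every key that changes takes a value at
least $v(t)$. Hence positions are settled in nondecreasing order of $v$,
and the key of a settled position $s\notin\tg$ never falls below $v(s)$.
At the end, unsettled positions have infinite keys, so $v(s)\le\key(s)$
for all $s\notin\tg$.

Now let $\reg_1(\lambda)\le r$, and let Player~2 always take an edge of
greatest final price. The resulting play $\pi$ is $r$-good. Let $\pi_k$
be its first target. For $j<k$ we have
$v(\pi_j)\le\key(\pi_j)\le p(\pi_j,\pi_{j+1})$, whoever owns $\pi_j$. If
$v(\pi_{j+1})\le\mu(\pi_{j+1}\dots\pi_k)$, then by~\eqref{eq:good} this
price equals $\mu(\pi_j,\pi_{j+1})+v(\pi_{j+1})$, and so
$v(\pi_j)\le\mu(\pi_j\dots\pi_k)$. Going down from $v(\pi_k)=0$, we find
that $v(s_0)$ is finite.
\end{proof}

\begin{theorem}\label{thm:graph}
The regret of Player~1 in a weighted arena is achieved by a memoryless
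strategy. The regret and such a strategy can be computed in time
$O((|T|+|S|\log|S|)\log(M_1|S|))$, and in time $O((|S|+|T|)\log M_1)$ if
the arena is target-weighted.
\end{theorem}

\begin{proof}
If $\reg_1$ is finite, Player~1 can force a visit to $\tg$. Her attractor
strategy then shows that $\reg_1\le M_1|S|$, and that $\reg_1\le M_1$ in
the target-weighted case. By Lemma~\ref{lem:dijkstra}, a binary search on
$r$ in this range finds $\reg_1$ and a memoryless strategy achieving it.
If no $r$ succeeds, every strategy has infinite regret.

We compute $\best$ by Dijkstra's algorithm, and $\ba$ from the two least
values of $\mu(s,t)+\best(t)$ at each $s$. In a run of our algorithm, an
edge is examined once, when its head is settled. A position of $S_2$
enters the priority queue when a counter shows that all its successors
are settled. With a Fibonacci heap~\cite{FT87}, a run takes time
$O(|T|+|S|\log|S|)$.

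In a target-weighted arena, every finite key of an unsettled position is
the weight attached to some target. We radix sort these weights once, in
time $O(|S|\log M_1)$, and keep one bucket per weight in place of the
heap. Positions are settled in nondecreasing order, so the buckets are
scanned once and a run takes time $O(|S|+|T|)$. The same holds for the
computation of $\best$.
\end{proof}

\section{Iterated Regret Minimization (IRM)}\label{sec:irm}

\begin{definition}[Iterated regret]
Let $P_i^0=\Lambda_i$. For $j\ge0$, let $\reg_i^{j+1}$ be the regret of
Player~$i$ relative to $(P_1^j,P_2^j)$, and let $P_i^{j+1}$ be the set of
strategies of $P_i^j$ that achieve it. The \emph{iterated regret}
$\reg_i^\star$ is the eventual value of $\reg_i^j$. A strategy
\emph{survives} if it lies in $P_i^j$ for all $j$.
\end{definition}

The sets $P_i^j$ are nonempty. Let $X^j=\Out(P_1^j)\cap\Out(P_2^j)$, let
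$W_i^0$ be the set of all plays, and let
\begin{equation}\label{eq:update}
  W_i^{j+1}=\{\pi\in W_i^j\mid \rho_i^{X^j}(\pi)\le\reg_i^{j+1}\}.
\end{equation}
Then, in every weighted arena,
\begin{equation}\label{eq:win}
  P_i^j=\Win_i(W_i^j)\qquad\text{for all $i$ and $j$.}
\end{equation}
Indeed, this holds for $j=0$. If it holds at rank $j$,
Lemma~\ref{lem:plays} says that $\lambda\in P_i^j$ achieves
$\reg_i^{j+1}$ iff all its outcomes pass the test in~\eqref{eq:update}.

\subsection{IRM in Tree Arenas}

Suppose that $(S,T)$ is a tree with root $s_0$. We identify each play
with its leaf. The utilities of all leaves are obtained in one pass from
the root, and it remains to evaluate~\eqref{eq:update}.

\begin{theorem}\label{thm:tree}
In a tree arena, the regrets $\reg_i^1$ and strategies achieving them can
be computed in time $O(|S|)$. The iterated regrets $\reg_i^\star$ and
surviving strategies can be computed in time $O(|S|^2)$.
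\end{theorem}

\begin{proof}
Given $W_1^j$ and $W_2^j$, one round consists of three steps. Each is
carried out for $i=1,2$ and takes time $O(|S|)$.
\begin{enumerate}
\item By backward induction, mark the positions from which Player~$i$ can
force a leaf of $W_i^j$. By~\eqref{eq:win}, the plays of $\Out(P_i^j)$
contain only marked positions. Conversely, a play with only marked
positions is an outcome of a strategy of $P_i^j$: follow this play, and
choose a marked successor at the other marked positions. This gives
$\Out(P_i^j)$, and hence $X^j$.

\item From the leaves up, compute the least value $m(s)$ of $\ut_i$ on
the leaves of $X^j$ in the subtree of $s$. From the root down, set
$b(s_0)=+\infty$ and, for each child $t$ of $s$, set $b(t)=b(s)$ if
$s\in S_{-i}$, and $b(t)=\min(b(s),\min_{t'}m(t'))$ if $s\in S_i$, where
$t'$ ranges over the other children of $s$. Only the two least values of
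$m$ among the children are needed. For $\ell\in X^j$, we have
$\rho_i^{X^j}(\ell)=\ut_i(\ell)-\min(\ut_i(\ell),b(\ell))$.

\item Charge $\rho_i^{X^j}(\ell)$ at each leaf $\ell\in W_i^j$, and
$+\infty$ at the other leaves. By Lemma~\ref{lem:plays}
and~\eqref{eq:win}, the worst charge of a strategy of Player~$i$ is its
regret if it lies in $P_i^j$, and $+\infty$ otherwise. The min-max value
of the tree, found by backward induction, is therefore $\reg_i^{j+1}$.
Now~\eqref{eq:update} gives $W_i^{j+1}$.
\end{enumerate}
A round that changes neither $W_1^j$ nor $W_2^j$ is repeated forever.
Every other round removes a leaf from one of these sets, so $2|S|+1$
rounds suffice. At any rank, step~1 provides a strategy of $P_i^j$.
\end{proof}

\subsection{IRM in Positive Weighted Arenas}

Suppose now that $G$ is \emph{positive}, that is, all weights of both
players are at least $1$. A play with $\ut_i(\pi)\le B$ then visits
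$\tg_i$ within $B$ moves. Let $N=6M^2|S|$. We show that only the first
$N$ moves matter.

\begin{lemma}\label{lem:bound}
If $\reg_i^{j+1}$ is finite, then $\ut_i\le N$ on
$P_i^{j+1}\times P_{-i}^j$.
\end{lemma}

\begin{proof}
The sets of strategies decrease with $j$, so we may assume that $j$ is
the least index for which $\reg_i^{j+1}$ is finite. No strategy of
Player~$i$ has been discarded yet, that is, $P_i^j=\Lambda_i$. If some
strategy of hers pays at most $B$ against all of $P_{-i}^j$, then her
best responses and her regret are at most $B$, so $\ut_i\le 2B$ on
$P_i^{j+1}\times P_{-i}^j$. It suffices to find one with
$B\le 3M^2|S|$.

If $j=0$, she can force a visit to $\tg_i$, and her attractor strategy
gives $B=M|S|$.

If $j>0$, then $\reg_i^1$ is infinite. So $\reg_{-i}^1$ is finite, since
otherwise the first round would discard nothing and be repeated forever.
By the case $j=0$, every $\tau\in P_{-i}^j\subseteq P_{-i}^1$ forces a
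visit to $\tg_{-i}$ within $L=2M|S|$ moves. Changing $\tau$ after the
first $L$ moves does not change the function $\ut_{-i}(\tau,\cdot)$,
hence changes none of its regrets, and yields a strategy that is still in
$P_{-i}^j$.

Let $\gamma\in P_i^{j+1}$. Its regret is finite, so it reaches $\tg_i$
against every $\tau\in P_{-i}^j$. Suppose that $\Out(\gamma,\tau)$ has
not visited $\tg_i$ after $L$ moves, and is then in position $s$. Since
$\tau$ can be continued arbitrarily, $\gamma$ forces a visit to $\tg_i$
from there, and so does the attractor strategy from $s$. Thus the
strategy that follows $\gamma$ for $L$ moves and then the attractor
strategy reaches $\tg_i$ within $L+|S|$ moves against all of $P_{-i}^j$.
It gives $B=M(L+|S|)\le 3M^2|S|$.
\end{proof}

\begin{definition}[Truncated utility]
Let $\cut_i(\pi)=\ut_i(\pi)$ if $\pi$ visits $\tg_i$ within $N$ moves,
and $\cut_i(\pi)=+\infty$ otherwise.
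\end{definition}

Note that $\cut_i\ge\ut_i$, with equality wherever $\ut_i\le N$, and that
the finite values of $\cut_i$ are at most $MN$.

\begin{lemma}\label{lem:cut}
Replacing $(\ut_1,\ut_2)$ by $(\cut_1,\cut_2)$ changes none of the sets
$P_i^j$ and none of the regrets $\reg_i^{j+1}$.
\end{lemma}

\begin{proof}
Assume by induction that $P_1^j$ and $P_2^j$ are unchanged, and consider
the next round for Player~$i$.

If $\reg_i^{j+1}$ is infinite, no $\lambda\in P_i^j$ keeps $\ut_i$
bounded against $P_{-i}^j$. So each has $\cut_i(\lambda,\tau)=+\infty$
for some $\tau\in P_{-i}^j$, and all regrets remain infinite.

Otherwise $\ut_i\le N$ on $P_i^{j+1}\times P_{-i}^j$, by
Lemma~\ref{lem:bound}. The best responses to the strategies of $P_{-i}^j$
are then at most $N$, so they are unchanged. Consequently the strategies
of $P_i^{j+1}$ keep their regret, and the regret of any other strategy
can only grow. The minimum and the minimizers stay the same.
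\end{proof}

\begin{theorem}\label{thm:positive}
In a positive weighted arena, the iterated regrets of both players, and
surviving strategies with finite memory, can be computed in
pseudo-exponential time $2^{O(M^2|S|\log|S|)}$.
\end{theorem}

\begin{proof}
Let $G_N$ be the tree of histories with at most $N$ moves, with owners,
weights and targets inherited from $G$. Every strategy of $G$ restricts
to a strategy of $G_N$, every strategy of $G_N$ arises in this way, and
$\cut_i(\lambda,\tau)$ is the utility in $G_N$ of the restrictions of
$\lambda$ and $\tau$. The matrix of $(\cut_1,\cut_2)$ is thus the matrix
of $G_N$ with repeated rows and columns, and repetitions affect neither
minima nor suprema. By Lemma~\ref{lem:cut}, $G$ and $G_N$ have the same
regrets at all ranks, and a strategy survives in $G$ iff its restriction
survives in $G_N$.

We apply Theorem~\ref{thm:tree} to $G_N$, which has at most $(|S|+1)^N$
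positions. A surviving strategy of $G_N$, followed by any memoryless
strategy after $N$ moves, is a surviving strategy of $G$ with finite
memory.
\end{proof}

\section{Conclusion}

Attaching regrets to plays gives short proofs of all the algorithmic
results of~\cite{FLR10}. It also shows that a single player can minimize
her regret in polynomial time and without memory. We have not determined
whether memory is needed at higher ranks, nor the exact complexity of
iterated regret. Graphs with zero weights are also left open for iterated
regret. Equations~\eqref{eq:update} and~\eqref{eq:win} remain valid for
them, but a bound on the utility no longer bounds the number of moves, so
the sets $W_i^j$ need another finite representation.

\end{document}
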